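\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\FM}{\mathcal{FM}}
\newcommand{\FMfin}{\mathcal{FM}_{\mathrm{fin}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{Factorizable channels with no finite dimensional ancilla in dimension three, and with no hyperfinite ancilla in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

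\begin{document}

\maketitle

\begin{abstract}
We prove that factorizable quantum channels on $M_n(\C)$ with no finite dimensional ancilla exist if and only if $n\ge3$. They were known to exist for $n\ge11$ by work of Musat and R\o rdam, and for $n\ge8$ by work of Mori. Our examples belong to an explicit one-parameter family of qutrit channels, whose ancillas we determine. For one of them, the best approximation using an ancilla of size at most $d$ has error of exact order $d^{-4}$. In each dimension $n\ge5$ we also construct channels which are limits of channels with finite dimensional ancillas, but which have no hyperfinite ancilla, nor any ancilla with the Haagerup property. No single von Neumann algebra with separable predual is an ancilla for all of these limits.
\end{abstract}

\section{Introduction}

\noindent Factorizable maps go back to the work of Anantharaman-Delaroche, \cite{AD}, on non-commutative ergodic theorems. For matrix algebras they were described by Haagerup and Musat, \cite[Theorem 2.2]{HM1}, in the following way, which serves as our definition. A linear map $T\colon M_n(\C)\to M_n(\C)$ is \emph{factorizable} if
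\begin{equation}\label{eq:fact}
T(X)=(\mathrm{id}_n\otimes\tau)\big(W(X\otimes1_N)W^*\big),\qquad X\in M_n(\C),
\end{equation}
where $(N,\tau)$ is a \emph{tracial} von Neumann algebra (that is, $\tau$ is a faithful normal tracial state), and $W$ is a unitary in $M_n(\C)\otimes N$. One then calls $(N,\tau)$ an \emph{ancilla} for $T$. We write $\FM(n)$ for the set of factorizable maps on $M_n(\C)$, and $\FMfin(n)$ for the set of those having a finite dimensional ancilla.

Musat and R\o rdam proved in \cite[Theorem 4.1]{MR} that $\FMfin(n)$ is not closed when $n\ge11$, and that its closure then contains channels all of whose ancillas are of type II$_1$. Mori, \cite{Mori}, lowered the bound to $n\ge8$; see also the survey \cite{Musat}. This is the best bound that we are aware of. On the other hand, unital channels on $M_2(\C)$ are convex combinations of automorphisms, by a theorem of K\"ummerer (see also \cite{LS}), so $\FMfin(2)=\FM(2)$ is closed. In this paper we settle the five remaining dimensions: \emph{channels that require an ancilla of type {\rm II}$_1$ exist, and $\FMfin(n)$ is non-closed, for every $n\ge3$}. See Example~\ref{ex:T} and Theorem~\ref{thm:three}.

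More precisely, we write down channels $T_\lambda$ on $M_3(\C)$, for $\lambda$ in the unit circle $\T$, with the following property. If $\lambda\ne\pm1$, then $N$ is an ancilla for $T_\lambda$ exactly when it contains unitaries $s,t$ with $ts=\lambda st$. For $\lambda$ of finite order $q$, this means that $N$ contains a unital copy of $M_q(\C)$, and for $\lambda$ of infinite order it means that $N$ is of type II$_1$. The argument is stable under perturbations, and it gives a sharp rate of approximation by channels with small ancillas, see Theorem~\ref{thm:rate}.

The channels of \cite{MR} and \cite{Mori} are Schur multipliers, for which the unitary $W$ is diagonal. We take two ideas from these papers. The first, credited in \cite{MR} to Regev, Slofstra and Vidick, is that linear relations are detected by second-order moments, and that together with unitarity they imply algebraic relations. The second is Mori's use of an irrational phase, which the determinant rules out in finite dimensions. The gain in dimension comes from letting $W$ have the shape of a staircase. We show that a few linear relations then force $W$ to be a scalar matrix multiplied on both sides by diagonal unitaries. Each further linear relation between two entries thereby becomes a multiplicative relation in the ancilla.

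The hyperfinite II$_1$ factor $\cR$ is an ancilla for the channels just described, and for those of Mori. By Ozawa's appendix to \cite{MR}, it is also an ancilla for the channels of Musat and R\o rdam, leaving aside two extremal parameter values in each family. Our second result, Theorem~\ref{thm:five}, is that $\cR$ does not suffice once $n\ge5$: \emph{the closure of $\FMfin(n)$ then contains channels with no hyperfinite ancilla, and no tracial von Neumann algebra with separable predual is an ancilla for every channel in this closure}.

The analytic part of that result adapts known arguments. These are the proof of relative property (T) for $\Z^2\subset\Z^2\rtimes\mathrm{SL}_2(\Z)$, as in \cite{Burger} and \cite{Shalom}, the use of bimodules by Connes and Jones, \cite{CJ}, and the separability arguments of Ozawa, \cite{Ozawa}, and of Nicoara, Popa and Sasyk, \cite{NPS}. The last paper shows that no separable II$_1$ factor contains all the twisted group factors of $\Z^2\rtimes\mathrm{SL}_2(\Z)$, and it is our model. There are general methods for encoding finite presentations in correlations, see, e.g., \cite{CZ}, so one would expect such channels to exist in some large dimension. Our contribution is a rigid system of relations that fits in a single $5\times5$ unitary.

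A different question is for which $n$ the set $\FMfin(n)$ fails to be dense in $\FM(n)$. A recent preprint of Gao, Yu and Zhi, \cite{GYZ}, on moments of eight projections, combined with \cite[Proposition 3.2]{MR}, shows that this happens for $n=17$. All channels considered below lie in the closure of $\FMfin(n)$, and we make no use of the negative solution of the Connes Embedding Problem.

\section{Unitary matrices with prescribed second-order moments}

\noindent In this section we explain what a channel remembers about the unitary $W$ in \eqref{eq:fact}, and we prove the rigidity result for staircase matrices. Throughout, $(N,\tau)$ is a tracial von Neumann algebra, with inner product $\langle x,y\rangle=\tau(xy^*)$ and associated norm $\|\cdot\|_2$. We identify $M_n(\C)\otimes N$ with $M_n(N)$, and we denote the matrix units of $M_n(\C)$ by $e_{ij}$. Since $M_n(N)$ is finite, its one-sided invertible elements are invertible.

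Part (i) of the first proposition is contained in \cite[Theorem 2.2]{HM1} and its proof. We include the short argument.

\begin{proposition}\label{prop:kraus}
Let $T(X)=\sum_{c=1}^hK_cXK_c^*$, where $K_1,\dots,K_h\in M_k(\C)$ are linearly independent.
\begin{enumerate}
\item A unitary $W\in M_k(N)$ satisfies \eqref{eq:fact} if and only if $W=\sum_{c=1}^hK_c\otimes z_c$, for some orthonormal elements $z_1,\dots,z_h\in N$.
\item For $n\ge k$, let $T^{(n)}$ be the map on $M_n(\C)$ with Kraus operators $K_1\oplus1_{n-k}$ and $K_c\oplus0$, $2\le c\le h$. Suppose that $z_1$ is unitary, for every $N$ and every unitary $W$ as in {\rm(i)}. Then $T^{(n)}$ and $T$ have the same ancillas.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). Put $\kappa_{ij}=((K_c)_{ij})_{c=1}^h\in\C^h$. These vectors span $\C^h$, by linear independence of the $K_c$. For $X=e_{jj'}$, the $(i,i')$ entries of the two sides of \eqref{eq:fact} are
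\begin{equation}\label{eq:gram}
\langle\kappa_{ij},\kappa_{i'j'}\rangle\qquad\text{and}\qquad\langle W_{ij},W_{i'j'}\rangle,
\end{equation}
respectively. So \eqref{eq:fact} holds if and only if $\kappa_{ij}\mapsto W_{ij}$ extends to a linear isometry $\C^h\to N$. The elements $z_c$ are the images of the standard basis vectors.

(ii). Apply (i) to both maps. The matrix $\big(\sum_cK_c\otimes z_c\big)\oplus(1_{n-k}\otimes z_1)$ is unitary if and only if both summands are.
\end{proof}

\noindent Call a unitary $m\in M_n(\C)$ a \emph{staircase} if $m_{ij}\ne0$ precisely when $i+j\le n+2$. Up to the order of the columns, such a matrix is in Hessenberg form. The next proposition is needed in Section~\ref{sec:five}. In dimension three we shall use a direct computation instead, since it also gives estimates.

For an invertible $A\in M_k(N)$, let $L(A)=(\Tr_k\otimes\tau)(\log|A|)$, where $\Tr_k$ is the unnormalized trace. By the theorem of Fuglede and Kadison, \cite{FK} (see \cite[I.6.11]{Dix} for algebras that are not factors), $L(AB)=L(A)+L(B)$. A triangular matrix with $1$'s on the diagonal can be conjugated arbitrarily close to the identity by scalar diagonal matrices, and $L$ is norm continuous, so $L$ vanishes on it. Hence $L(A)=\sum_iL(A_{ii})$, when $A$ is triangular with invertible diagonal entries. Moreover, if $z\in N$ is invertible and $\|z\|_2=1$, then
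\begin{equation}\label{eq:jensen}
2L(z)=\tau\big(\log(z^*z)-z^*z+1\big)\le0,
\end{equation}
with equality if and only if $z$ is unitary.

\begin{proposition}\label{prop:stair}
Let $n\ge3$, and let $m\in M_n(\C)$ be a staircase with $|m_{n1}|<|m_{1n}|$. Let $W=[m_{ij}z_{ij}]$ be a unitary in $M_n(N)$, where $\|z_{ij}\|_2=1$ for $i+j\le n+2$. Suppose that
$$z_{n1}=z_{1n},\qquad z_{n2}=z_{21}.$$
Then there are unitaries $x_1,\dots,x_n,y_1,\dots,y_n\in N$ such that $z_{ij}=x_iy_j$, for $i+j\le n+2$.
\end{proposition}

\begin{proof}
We first show that $z_{ij}$ is unitary when $i+j=n+2$. As $z_{n1}=z_{1n}$, we have $\|W_{n1}\|\le|m_{n1}|/|m_{1n}|<1$. The last row gives $W_{n2}W_{n2}^*=1-W_{n1}W_{n1}^*$, so $z_{21}=z_{n2}$ is invertible.

List the rows of $W$ in the order $2,n,n-1,\dots,3,1$. We obtain a unitary
$$\begin{pmatrix}W_{21}&b\\ c&D\end{pmatrix},$$
where $D\in M_{n-1}(N)$ is lower triangular, with diagonal $W_{n2},W_{n-1,3},\dots,W_{3,n-1},W_{1n}$. Unitarity gives
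$$W_{21}^*W_{21}=1-c^*c,\qquad DD^*=1-cc^*.$$
Thus $\|c\|<1$, and $D$ is invertible. The first diagonal entry of $D$ is then right invertible, hence invertible, and by induction so are all the diagonal entries. Expanding the logarithm in a power series, and using that $\tau((c^*c)^k)=(\Tr_{n-1}\otimes\tau)((cc^*)^k)$ for $k\ge1$, we get
$$L(W_{21})=L(D)=L(W_{1n})+\sum_{i=3}^nL(W_{i,n+2-i}).$$
The same identity holds for $m$ in place of $W$. Subtracting the two, and cancelling $L(z_{21})=L(z_{n2})$, we find that
$$L(z_{1n})+\sum_{i=3}^{n-1}L(z_{i,n+2-i})=0.$$
By \eqref{eq:jensen}, all the elements occurring here are unitary. In particular, $z_{n1}=z_{1n}$ is unitary. The last row and the last column of $W$ now show that $z_{n2}$ and $z_{2n}$ are unitary. This proves the first claim.

It remains to transform $W$ into $m$ by multiplying rows on the left, and columns on the right, by unitaries in $N$. These operations preserve unitarity of $W$ and of the elements $z_{i,n+2-i}$, which is all that we use from now on. Let $2\le i\le n$, put $k=n+1-i$, and suppose that the $k-1$ rows below row $i$ already agree with those of $m$. They are orthonormal scalar vectors supported in the first $k$ columns, and their orthogonal complement in $\C^k$ is spanned by $(m_{i1},\dots,m_{ik})$. Since $\sum_{j\le k}W_{ij}\overline{m_{lj}}=0$ for all $l>i$, the elements $z_{i1},\dots,z_{ik}$ have a common value $z$. As $z_{i,k+1}$ is unitary, row $i$ gives
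$$(1-|m_{i,k+1}|^2)\,zz^*+|m_{i,k+1}|^2=1,$$
so $z$ is unitary. Multiply row $i$ by $z^*$, and then column $k+1$ by $z_{i,k+1}^*z$. Now row $i$ agrees with that of $m$, and the rows below it are unchanged. Once rows $n,\dots,2$ have been treated, the same orthogonality argument shows that the first row of $W$ is a unitary of $N$ times the first row of $m$.
\end{proof}

\section{Channels in dimension three with no finite dimensional ancilla}

\noindent We now define the qutrit channels, and we show that they encode the commutation relation of the rotation algebras.

\begin{example}\label{ex:T}
For $\lambda\in\T$, let $T_\lambda(X)=\sum_{c=1}^5K_cXK_c^*$, $X\in M_3(\C)$, where
$$K_1=\frac{4e_{23}+3e_{32}}5,\qquad K_2=\frac{3e_{13}+4e_{31}}5,\qquad K_3=-\frac{16e_{12}+9\lambda e_{21}}{25},$$
$$K_4=\frac{12}{25}\,e_{11},\qquad K_5=\frac{12}{25}\,e_{22}.$$
This is a unital quantum channel. By Proposition~\ref{prop:kraus}~(i), $N$ is an ancilla for $T_\lambda$ if and only if it contains orthonormal elements $y,x,w,a,b$ for which the matrix
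\begin{equation}\label{eq:W3}
\frac1{25}\begin{pmatrix}12a&-16w&15x\\-9\lambda w&12b&20y\\20x&15y&0\end{pmatrix}
\end{equation}
is unitary.
\end{example}

\noindent We measure distances between channels by the norm of linear maps on the $C^*$-algebra $M_3(\C)$. Any other norm would only change the constants.

\begin{proposition}\label{prop:rotation}
Let $\lambda\in\T$, and let $(N,\tau)$ be a tracial von Neumann algebra.
\begin{enumerate}
\item If $N$ is an ancilla for a channel $S\in\FM(3)$, then there are unitaries $s,t\in N$ with
$$\|ts-\lambda st\|_2\le C\,\|S-T_\lambda\|^{1/2},$$
where $C$ is an absolute constant.
\item If $y,x,w,a,b\in N$ are orthonormal and \eqref{eq:W3} is unitary, then $y$ is unitary.
\item If $\lambda\ne\pm1$, then $N$ is an ancilla for $T_\lambda$ if and only if it contains unitaries $s,t$ with $ts=\lambda st$.
\end{enumerate}
\end{proposition}

\begin{proof}
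(i). Let $W\in M_3(N)$ be a unitary implementing $S$, and put $\varepsilon=\|S-T_\lambda\|$. Write $f\approx g$ when $\|f-g\|_2$ is at most an absolute constant times $\sqrt\varepsilon$. Such a relation is preserved by taking adjoints, and by multiplying on either side by elements of norm at most $3$. Define $a,w,x,y\in N$, all of norm at most $3$, by
$$25W_{11}=12a,\qquad25W_{12}=-16w,\qquad25W_{13}=15x,\qquad25W_{23}=20y.$$
Let $\kappa_{ij}\in\C^5$ be the vectors associated with $T_\lambda$ in the proof of Proposition~\ref{prop:kraus}. The two inner products in \eqref{eq:gram} differ by at most $\varepsilon$. Hence $\sum\gamma_{ij}\kappa_{ij}=0$ implies $\|\sum\gamma_{ij}W_{ij}\|_2\le\sqrt\varepsilon\,\sum|\gamma_{ij}|$, for scalars $\gamma_{ij}$. In particular,
$$25W_{21}\approx-9\lambda w,\qquad25W_{31}\approx20x,\qquad25W_{32}\approx15y,\qquad W_{33}\approx0.$$

The equations $(W^*W)_{33}=1$ and $(WW^*)_{33}=1$ now read
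$$9(x^*x-1)+16(y^*y-1)\approx0,\qquad16(xx^*-1)+9(yy^*-1)\approx0.$$
Since $\tau$ is a trace, $\|x^*x-1\|_2$ and $\|xx^*-1\|_2$ have a common value $\alpha$. Likewise, $\|y^*y-1\|_2$ and $\|yy^*-1\|_2$ have a common value $\beta$. So both $9\alpha-16\beta$ and $16\alpha-9\beta$ are $O(\sqrt\varepsilon)$, and therefore so are $\alpha$ and $\beta$. That is,
\begin{equation}\label{eq:xy}
x^*x\approx xx^*\approx y^*y\approx yy^*\approx1.
\end{equation}
Next, $(W^*W)_{31}=0$ gives $x^*a\approx\lambda y^*w$, and $(WW^*)_{13}=0$ gives $ax^*\approx wy^*$. Together with \eqref{eq:xy}, this yields
\begin{equation}\label{eq:a}
\lambda\,xy^*w\approx a\approx wy^*x.
\end{equation}
The first of these relations implies $a^*a\approx w^*w$. The equation $(W^*W)_{11}=1$ gives $144a^*a+81w^*w+400x^*x\approx625$, and we conclude that $w^*w\approx1$.

As $N$ is finite, each $f\in N$ can be written as $f=f_0|f|$ with $f_0$ unitary, and then $\|f-f_0\|_2=\||f|-1\|_2\le\|f^*f-1\|_2$. Thus \eqref{eq:a} gives $\lambda x_0y_0^*w_0\approx w_0y_0^*x_0$. Multiplying on the left by $y_0^*$, we get $\lambda st\approx ts$, where $s=y_0^*x_0$ and $t=y_0^*w_0$.

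(ii). This is \eqref{eq:xy} with $\varepsilon=0$.

(iii). The ``only if'' part is (i) with $S=T_\lambda$. Suppose, conversely, that $ts=\lambda st$, and put $(y,x,w,a,b)=(1,s,t,ts,s^*t)$. The matrix \eqref{eq:W3} is then equal to
$$\begin{pmatrix}s&0&0\\0&1&0\\0&0&t^*s\end{pmatrix}\cdot\frac1{25}\begin{pmatrix}12&-16&15\\-9&12&20\\20&15&0\end{pmatrix}\cdot\begin{pmatrix}\lambda t&0&0\\0&s^*t&0\\0&0&1\end{pmatrix},$$
which is a product of three unitaries. The elements $1,s,t,ts,s^*t$ are joint eigenvectors of the unitary operators $\mathrm{Ad}\,s$ and $\mathrm{Ad}\,t$ on $L^2(N,\tau)$, with eigenvalues
$$(1,1),\quad(1,\lambda),\quad(\bar\lambda,1),\quad(\bar\lambda,\lambda),\quad(\bar\lambda,\bar\lambda).$$
These pairs are distinct when $\lambda\ne\pm1$, so the five elements are orthonormal.
\end{proof}

\noindent For $n\ge3$, let $T_\lambda^{(n)}$ be the channel on $M_n(\C)$ obtained from $T_\lambda$ as in Proposition~\ref{prop:kraus}~(ii).

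\begin{theorem}\label{thm:three}
The set $\FMfin(n)$ is closed if and only if $n\le2$. Moreover, the following hold for all $n\ge3$ and all tracial von Neumann algebras $(N,\tau)$.
\begin{enumerate}
\item If $\lambda\in\T$ has finite order $q\ge3$, then $N$ is an ancilla for $T^{(n)}_\lambda$ if and only if $N$ contains a unital copy of $M_q(\C)$.
\item If $\lambda\in\T$ has infinite order, then $N$ is an ancilla for $T^{(n)}_\lambda$ if and only if $N$ is of type {\rm II}$_1$. In this case, $T_\lambda^{(n)}$ lies in $\overline{\FMfin(n)}\setminus\FMfin(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:kraus}~(ii) and \ref{prop:rotation}, we must decide when $N$ contains unitaries $s,t$ with $ts=\lambda st$.

(i). The clock and shift matrices form such a pair in $M_q(\C)$. Conversely, given such a pair in $N$, the unitaries $s^q$ and $t^q$ are central in the von Neumann algebra generated by $s$ and $t$. Dividing $s$ and $t$ by Borel $q$th roots of these central elements, we may assume that $s^q=t^q=1$. The universal algebra for the resulting relations is spanned by $q^2$ monomials and maps onto $M_q(\C)$, so it is $M_q(\C)$. Hence $s$ and $t$ generate a unital copy of $M_q(\C)$.

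(ii). The crossed product of $L^\infty(\T)$ by the rotation by $\lambda$ contains such a pair. It is isomorphic to $\cR$, which embeds unitally in every tracial von Neumann algebra of type II$_1$. If $N$ is not of type II$_1$, then it has a summand $M_k(\C)\otimes Z$ with $Z$ abelian, and a character of $Z$ gives a unital $^*$-homomorphism $N\to M_k(\C)$. Taking determinants of the images of $ts$ and $\lambda st$ would then give $\lambda^k=1$, which is false. This proves the first assertion, and it shows that $T_\lambda^{(n)}\notin\FMfin(n)$. Since $T_\mu^{(n)}$ depends continuously on $\mu\in\T$, it follows from (i) that $T_\lambda^{(n)}$ is in the closure of $\FMfin(n)$.

By (ii), $\FMfin(n)$ is not closed for $n\ge3$. For $n\le2$, every unital channel is a finite convex combination of automorphisms, \cite{LS}, and so has a finite dimensional abelian ancilla. In that case $\FMfin(n)$ is the compact set of all unital channels.
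\end{proof}

\noindent By (i), the smallest matrix algebra that is an ancilla for a given qutrit channel can have any prescribed size $q\ge3$. We can also say how fast the ancilla must grow when one approximates a channel from (ii). Let $\FM_d(3)$ be the set of channels on $M_3(\C)$ that have an ancilla $\bigoplus_iM_{k_i}(\C)$, with any faithful tracial state, where $\sum_ik_i\le d$.

\begin{theorem}\label{thm:rate}
Let $\theta=(\sqrt5-1)/2$ and $\lambda=e^{2\pi i\theta}$. There are constants $c_1,c_2>0$ such that
$$c_1\,d^{-4}\le\dist\big(T_\lambda,\FM_d(3)\big)\le c_2\,d^{-4},\qquad d\ge1.$$
\end{theorem}

\begin{proof}
Let $k\ge1$, and let $p$ be the integer nearest to $k\theta$. Then
$$1\le|p^2+pk-k^2|=|p-k\theta|\cdot|p-k\theta+k\sqrt5|\le3k\,|p-k\theta|,$$
so $\dist(k\theta,\Z)\ge1/(3k)$.

Let $S\in\FM_d(3)$. Apply Proposition~\ref{prop:rotation}~(i), and pass to a suitable summand of the ancilla. We obtain $k\le d$ and unitaries $s,t\in M_k(\C)$ with $\|ts-\lambda st\|_2\le C\|S-T_\lambda\|^{1/2}$, with respect to the normalized trace. Write the eigenvalues of $\bar\lambda\,tst^*s^*$ as $e^{2\pi i\varphi_j}$, where $|\varphi_j|\le1/2$. This unitary has determinant $\bar\lambda^k$, so $\sum_j\varphi_j\in-k\theta+\Z$. As $|e^{2\pi i\varphi_j}-1|\ge4|\varphi_j|$, we get
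$$\|ts-\lambda st\|_2\ge4\Big(\frac1k\sum_{j=1}^k\varphi_j^2\Big)^{1/2}\ge\frac4k\,\Big|\sum_{j=1}^k\varphi_j\Big|\ge\frac4{3d^2}.$$
This proves the lower bound.

For the upper bound we may assume that $d\ge8$. Let $q<q'$ be the largest consecutive Fibonacci numbers with $q+q'\le d$. Then $q\ge3$ and $d<q+2q'\le5q$. The convergents $\theta_1$ and $\theta_2$ of $\theta$ with denominators $q$ and $q'$ lie on opposite sides of $\theta$, and $|\theta_1-\theta_2|=1/(qq')\le25d^{-2}$. Write $\theta=\gamma\theta_1+(1-\gamma)\theta_2$ with $0<\gamma<1$, and put $\lambda_j=e^{2\pi i\theta_j}$. By Theorem~\ref{thm:three}~(i), the channel $S=\gamma T_{\lambda_1}+(1-\gamma)T_{\lambda_2}$ has the ancilla $M_q(\C)\oplus M_{q'}(\C)$, with weights $\gamma$ and $1-\gamma$. By Taylor's formula,
$$|\gamma\lambda_1+(1-\gamma)\lambda_2-\lambda|\le2\pi^2|\theta_1-\theta_2|^2.$$
Finally, $T_\mu=\Phi_0+\mu\Phi_1+\bar\mu\Phi_2$, for all $\mu\in\T$ and some fixed linear maps $\Phi_0,\Phi_1,\Phi_2$. Hence $\|S-T_\lambda\|=O(d^{-4})$.
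\end{proof}

\section{Rigid quadruples of unitaries}

\noindent To exclude hyperfinite ancillas we need more rigid relations than $ts=\lambda st$. For $\lambda\in\T$, call a quadruple $(u,v,a,r)$ of unitaries a \emph{$\lambda$-quadruple} if
\begin{equation}\label{eq:quad}
vav=\lambda a,\qquad a^2v=u,\qquad urv=r,\qquad vrv=ru.
\end{equation}
The first relation says that $ava^*=\lambda v^*$. Applying it twice, we see that $a^2$ commutes with $v$, and hence so does $u=a^2v$. Altogether,
\begin{equation}\label{eq:conj}
uv=vu,\qquad aua^*=\lambda uv^{-2},\qquad ava^*=\lambda v^{-1},\qquad rur^*=vu^{-1},\qquad rvr^*=u^{-1}.
\end{equation}
We begin by constructing such quadruples.

\begin{proposition}\label{prop:exist}
For each $\lambda\in\T$, there is a tracial von Neumann algebra containing a $\lambda$-quadruple $(u,v,a,r)$ for which the eleven unitaries
\begin{equation}\label{eq:words}
1,\quad v,\quad u,\quad r,\quad rv,\quad ru,\quad r^2v,\quad a,\quad av,\quad rav,\quad arv
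\end{equation}
are orthonormal. If $\lambda$ has finite order, then the algebra can be chosen finite dimensional.
\end{proposition}

\begin{proof}
Let $H$ be the closed subgroup of $\T$ generated by $\lambda$. Equip $H\times H$ with Haar measure, and let $u,v\in L^\infty(H\times H)$ be the coordinate functions. The formulas
$$\sigma(u)=\lambda uv^{-2},\quad\sigma(v)=\lambda v^{-1},\qquad\rho(u)=vu^{-1},\quad\rho(v)=u^{-1}$$
define trace-preserving automorphisms $\sigma$ and $\rho$, since they come from invertible affine maps of the compact group $H\times H$. Form the crossed product by the group of automorphisms that they generate. It is finite dimensional when $H$ is finite. Let $a_0$ and $r$ be the canonical unitaries implementing $\sigma$ and $\rho$. We have $\sigma^2=\mathrm{id}$ and $\sigma(uv^*)=uv^*$, so $a_0^2=1$, and $a_0$ commutes with a Borel square root $(uv^*)^{1/2}$. With $a=(uv^*)^{1/2}a_0$, the relations \eqref{eq:quad} hold.

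To obtain orthogonality, let $G$ be the finite group of invertible affine maps of $(\Z/3\Z)^2$. Define linear maps $P$ and $Q$ by
$$Pe_1=e_2-e_1,\quad Pe_2=-e_1,\qquad Qe_1=e_1-2e_2,\quad Qe_2=-e_2.$$
Let $u'$ and $v'$ be the translations by $e_1$ and $e_2$, let $r'=P$, and let $a'(\xi)=Q\xi+e_2-e_1$. As $Q^2=1$ and $Q$ fixes $e_2-e_1$, the square of $a'$ is the translation by $2(e_2-e_1)=e_1-e_2$. One now checks directly that $(u',v',a',r')$ satisfies \eqref{eq:quad} with $\lambda=1$. The corresponding words \eqref{eq:words} have linear parts
$$1,\ 1,\ 1,\ P,\ P,\ P,\ P^2,\ Q,\ Q,\ PQ,\ QP.$$
The six matrices listed are distinct, because $P$ has order $3$, $\det P=1$, $\det Q=-1$, and $PQe_2\ne QPe_2$. Words with the same linear part are distinct, because $1,v',u'$ are. So we have eleven distinct elements of $G$, and these are orthonormal in the group algebra $\C[G]$ with its canonical trace. The $\lambda$-quadruple $(u\otimes u',v\otimes v',a\otimes a',r\otimes r')$ is as required.
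\end{proof}

\noindent We next express \eqref{eq:conj} in terms of spectra. Parametrize the joint spectrum of the commuting unitaries $u,v,\lambda1$ by points $p=(\alpha,\beta,\theta)\in\R^3/\Z^3$, via the exponential map, and let $f\mapsto\pi(f)$ be the resulting Borel functional calculus. By \eqref{eq:conj},
\begin{equation}\label{eq:cov}
a\,\pi(f)\,a^*=\pi(f\circ A),\qquad r\,\pi(f)\,r^*=\pi(f\circ B),
\end{equation}
where $A,B\in\mathrm{GL}_3(\Z)$ are given by
$$A(\alpha,\beta,\theta)=(\alpha-2\beta+\theta,\ \theta-\beta,\ \theta),\qquad B(\alpha,\beta,\theta)=(\beta-\alpha,\ -\alpha,\ \theta).$$
We have $B^3=1$ and $B^{-1}AB(\alpha,\beta,\theta)=(-\alpha-\theta,\beta,\theta)$. It follows that $V=(B^{-1}ABA)^2$ is a shear:
\begin{equation}\label{eq:shear}
V^jp=p+\big(2j\,\ell(p),0,0\big),\quad j\in\Z,\qquad\text{where }\ \ell(p)=\theta-2\beta.
\end{equation}
We shall also use that the three linear forms
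\begin{equation}\label{eq:forms}
\ell(p)=\theta-2\beta,\qquad\ell(Bp)=\theta+2\alpha,\qquad\ell(B^2p)=\theta-2\alpha+2\beta
\end{equation}
are linearly independent, and that their sum is $3\theta$.

The proof below follows the classical proof of relative property (T), cf.\ \cite{Burger} and \cite{Shalom}, with the parameter $\lambda$ treated as a third coordinate.

\begin{proposition}\label{prop:rigid}
There is a constant $\delta>0$ with the following property. Let $\lambda\in\T$, let $(u,v,a,r)$ be a $\lambda$-quadruple on a Hilbert space, and let $\xi$ be a unit vector such that $\|g\xi-\xi\|<\delta$, for $g=u,v,a,r$. Then $\lambda=1$, and $\mathrm{Re}\,\langle u^jv^k\xi,\xi\rangle\ge1/2$, for all $j,k\in\Z$.
\end{proposition}

\begin{proof}
Let $\nu$ be the probability measure on $\R^3/\Z^3$ given by $\int f\,d\nu=\langle\pi(f)\xi,\xi\rangle$. Both conclusions hold if $\nu(\{0\})\ge3/4$. So if the proposition is false, then for each $i\ge1$ there are a quadruple, and a unit vector moved by less than $1/i$ by its four members, whose measure $\nu_i$ satisfies $\nu_i(\{0\})<3/4$.

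The scalar $\lambda1=vava^*$ moves this vector by less than $4/i$. Hence $\nu_i(E)\to1$, where $E=[-\frac1{10},\frac1{10}]^3$. By \eqref{eq:cov}, the measures $A_*\nu_i-\nu_i$ and $B_*\nu_i-\nu_i$ have total variation norm at most $2/i$. Let $\nu_i'$ be the restriction of $\nu_i$ to $E\setminus\{0\}$, regarded as a measure on $\R^3$. The sets $E$, $AE$ and $BE$ lie in $(-\frac12,\frac12)^3$, which injects into $\R^3/\Z^3$, and the origin is fixed by $A$ and $B$. Therefore, for the linear action on $\R^3\setminus\{0\}$,
$$\|A_*\nu_i'-\nu_i'\|\to0,\qquad\|B_*\nu_i'-\nu_i'\|\to0,\qquad\liminf_i\|\nu_i'\|\ge1/4.$$
Push these measures forward to the real projective plane, and take a weak$^*$ limit point. We obtain a non-zero finite measure $\mu$ which is invariant under $A$ and $B$, and hence under $V$.

If $\ell(p)\ne0$, then \eqref{eq:shear} shows that $[V^jp]\to[1:0:0]\ne[p]$, as $j\to\infty$. So $[p]$ is not recurrent for $V$. By the Poincar\'e recurrence theorem, $\mu$ is concentrated on the line $\ell=0$. By invariance under $B$, all three forms in \eqref{eq:forms} vanish $\mu$-almost everywhere. This is impossible, as they have no common zero in the projective plane.
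\end{proof}

\noindent Recall that $(N,\tau)$ has the \emph{Haagerup property} if the identity map on $N$ is a pointwise $\|\cdot\|_2$-limit of unital, trace-preserving, completely positive maps that induce compact operators on $L^2(N,\tau)$, see \cite{Choda} and \cite{Jol}. Hyperfinite algebras have this property, as one sees using conditional expectations onto finite dimensional subalgebras. So do the free group factors, \cite{Choda}. The two parts of the next proposition follow the patterns of \cite{NPS} and \cite{CJ}, respectively.

\begin{proposition}\label{prop:obstruct}
Let $(N,\tau)$ be a tracial von Neumann algebra.
\begin{enumerate}
\item If $N$ has separable predual, then $N$ contains a $\lambda$-quadruple for at most countably many $\lambda\in\T$.
\item If $N$ contains a $\lambda$-quadruple, for some $\lambda$ of infinite order, then $N$ does not have the Haagerup property.
\end{enumerate}
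\end{proposition}

\begin{proof}
Let $\delta$ be as in Proposition~\ref{prop:rigid}.

(i). Let $(g_1,\dots,g_4)$ be a $\lambda$-quadruple and $(g_1',\dots,g_4')$ a $\lambda'$-quadruple in $N$, with $\lambda\ne\lambda'$. The operators $\eta\mapsto g_i\,\eta\,(g_i')^*$ on $L^2(N,\tau)$ form a $(\lambda/\lambda')$-quadruple. Proposition~\ref{prop:rigid}, applied to the vector $1$, gives $\max_i\|g_i-g_i'\|_2\ge\delta$. A $\delta$-separated subset of the separable space $L^2(N,\tau)^4$ is countable.

(ii). Let $(u,v,a,r)$ be a $\lambda$-quadruple in $N$. By \eqref{eq:cov}, the probability measure on $\R^3/\Z^3$ given by $f\mapsto\tau(\pi(f))$ is invariant under $A$ and $B$. Suppose that it has an atom $p=(\alpha,\beta,\theta)$. Then $e^{2\pi i\theta}=\lambda$, and the orbit of $p$ is finite. So $V^j$ fixes $p$, $Bp$ and $B^2p$, for some $j\ge1$. By \eqref{eq:shear} and \eqref{eq:forms}, this gives $6j\theta=0$ in $\R/\Z$, contrary to the assumption on $\lambda$. Thus there are no atoms.

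Since $\tau$ is faithful, the joint spectral measure of $u$ and $v$, acting on $L^2(N,\tau)$ from the left, has no atoms either. By Wiener's lemma, $J^{-2}\sum_{j,k=1}^J|\langle u^jv^k,\eta\rangle|^2\to0$ as $J\to\infty$, for each $\eta\in L^2(N,\tau)$. Approximating by operators of finite rank, we deduce that
\begin{equation}\label{eq:compact}
\inf_{j,k}\|\Phi(u^jv^k)\|_2=0,
\end{equation}
for each compact operator $\Phi$ on $L^2(N,\tau)$.

Suppose that $N$ has the Haagerup property. Choose a map $\Phi$ as in its definition, with $\|\Phi(g)-g\|_2<\delta^2/2$, for $g=u,v,a,r$. Let $\mathcal H$ be the Hilbert space obtained from the algebraic tensor product $N\otimes N$ and the positive form
$$\langle x\otimes y,x'\otimes y'\rangle=\tau\big((y')^*\,\Phi((x')^*x)\,y\big),$$
and let $\xi$ be the class of $1\otimes1$. The formula $U_g(x\otimes y)=gx\otimes yg^*$ defines a unitary representation of the unitary group of $N$ on $\mathcal H$. It is trivial on scalars, and $\langle U_g\xi,\xi\rangle=\tau(\Phi(g)g^*)$. Hence $(U_u,U_v,U_a,U_r)$ is a $1$-quadruple, and its members satisfy
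$$\|U_g\xi-\xi\|^2=2\,\mathrm{Re}\,\tau\big((g-\Phi(g))g^*\big)<\delta^2.$$
By Proposition~\ref{prop:rigid}, $\|\Phi(g)\|_2\ge\mathrm{Re}\,\tau(\Phi(g)g^*)\ge1/2$, for all $g$ of the form $u^jv^k$. This contradicts \eqref{eq:compact}.
\end{proof}

\section{Channels in dimension five with no hyperfinite ancilla}\label{sec:five}

\noindent It remains to encode the relations \eqref{eq:quad} in a channel. We place the eleven words \eqref{eq:words} in the nineteen non-zero positions of a $5\times5$ staircase.

\begin{example}\label{ex:S}
Consider the staircase
$$m=\diag(20,5,12,6,2)^{-1/2}\begin{pmatrix}1&1&1&1&4\\1&1&1&1&-1\\1&1&1&-3&0\\1&1&-2&0&0\\1&-1&0&0&0\end{pmatrix},$$
and note that $m_{51}^2=1/2<4/5=m_{15}^2$. For $\lambda\in\T$ and indeterminates $z_1,\dots,z_{11}$, put
\begin{equation}\label{eq:Z}
Z=\begin{pmatrix}z_1&z_5&z_9&z_2&z_3\\ z_4&z_7&z_{10}&z_5&z_6\\ z_8&z_{11}&z_3&z_9&0\\ z_2&z_6&\lambda z_8&0&0\\ z_3&z_4&0&0&0\end{pmatrix}.
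\end{equation}
Define $K_1,\dots,K_{11}\in M_5(\C)$ by $[m_{ij}Z_{ij}]=\sum_{c=1}^{11}K_c\otimes z_c$. These matrices are non-zero and have disjoint supports, so they are linearly independent. Set
$$S_\lambda(X)=\sum_{c=1}^{11}K_cXK_c^*,\qquad X\in M_5(\C).$$
For $n\ge5$, let $S_\lambda^{(n)}$ be the map on $M_n(\C)$ obtained from $S_\lambda$ as in Proposition~\ref{prop:kraus}~(ii).
\end{example}

\begin{proposition}\label{prop:S}
Let $n\ge5$ and $\lambda\in\T$. A tracial von Neumann algebra $(N,\tau)$ is an ancilla for $S_\lambda^{(n)}$ if and only if it contains a $\lambda$-quadruple for which the unitaries \eqref{eq:words} are orthonormal.
\end{proposition}

\begin{proof}
Consider first the case $n=5$. For arbitrary unitaries $u,v,a,r$, put
\begin{equation}\label{eq:xy5}
(x_1,\dots,x_5)=(1,r,a,v,u),\qquad(y_1,\dots,y_5)=(1,rv,av,v,u).
\end{equation}
The products $x_iy_j$, for $i+j\le7$, form the array
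\begin{equation}\label{eq:array}
\begin{pmatrix}1&rv&av&v&u\\ r&r^2v&rav&rv&ru\\ a&arv&a^2v&av&\\ v&vrv&vav&&\\ u&urv&&&\end{pmatrix}.
\end{equation}
Inspect the positions $(4,3)$, $(3,3)$, $(5,2)$ and $(4,2)$. We see that this array has the form \eqref{eq:Z} if and only if the four relations \eqref{eq:quad} hold. In that case, $z_1,\dots,z_{11}$ are the words \eqref{eq:words}, in that order.

Given a quadruple as in the statement, the matrix $\diag(x_i)\,m\,\diag(y_j)$ is therefore a unitary of the form $\sum_cK_c\otimes z_c$, with $z_1,\dots,z_{11}$ orthonormal. By Proposition~\ref{prop:kraus}~(i), $N$ is an ancilla for $S_\lambda$.

Conversely, let $z_1,\dots,z_{11}\in N$ be orthonormal elements for which $[m_{ij}Z_{ij}]$ is unitary. Since $Z_{51}=Z_{15}$ and $Z_{52}=Z_{21}$, Proposition~\ref{prop:stair} provides unitaries $x_i,y_j\in N$ with $Z_{ij}=x_iy_j$, for $i+j\le7$. In particular, $z_1$ is unitary. Replacing each $z_c$ by $x_1^*z_cy_1^*$, we may assume that $x_1=y_1=1$. Put $(r,a,v,u)=(x_2,x_3,x_4,x_5)$. The equalities
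$$Z_{14}=Z_{41},\qquad Z_{15}=Z_{51},\qquad Z_{12}=Z_{24},\qquad Z_{13}=Z_{34}$$
give, in turn, $y_4=v$, $y_5=u$, $y_2=rv$ and $y_3=av$. So \eqref{eq:xy5} holds, and the array \eqref{eq:array} has the form \eqref{eq:Z}. By the first paragraph, $(u,v,a,r)$ is a $\lambda$-quadruple with the required orthogonality.

Since $z_1$ was shown to be automatically unitary, the case $n>5$ follows from Proposition~\ref{prop:kraus}~(ii).
\end{proof}

\begin{theorem}\label{thm:five}
Let $n\ge5$. For each $\lambda\in\T$, the map $S_\lambda^{(n)}$ is a factorizable channel in the closure of $\FMfin(n)$. Moreover:
\begin{enumerate}
\item If $\lambda$ has infinite order, then no ancilla for $S_\lambda^{(n)}$ has the Haagerup property. In particular, no ancilla is hyperfinite or a free group factor, and the set of channels on $M_n(\C)$ with a hyperfinite ancilla is not closed.
\item A tracial von Neumann algebra with separable predual is an ancilla for $S_\lambda^{(n)}$ for at most countably many $\lambda\in\T$.
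\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:exist} and \ref{prop:S}, the map $S_\lambda^{(n)}$ is factorizable for all $\lambda$, and it belongs to $\FMfin(n)$ when $\lambda$ has finite order. It depends continuously on $\lambda$, so it always belongs to the closure of $\FMfin(n)$. By Proposition~\ref{prop:S}, each of its ancillas contains a $\lambda$-quadruple. Now (i) and (ii) follow from Proposition~\ref{prop:obstruct}.
\end{proof}

\begin{remark}
Separability cannot be dropped in (ii), since the ultrapower $\cR^\omega$ is an ancilla for every channel in the closure of $\FMfin(n)$, see \cite{HM2}. The bound $n\ge3$ in Theorem~\ref{thm:three} is optimal, but we do not know whether the conclusions of Theorem~\ref{thm:five} can hold in dimension $3$ or $4$. Finally, our channels are not Schur multipliers. They therefore do not decide whether the set of correlation matrices of $n$ unitaries in finite dimensional tracial algebras is closed for $4\le n\le7$, the cases left open in \cite{Mori}.
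\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{AD} C.~Anantharaman-Delaroche, \emph{On ergodic theorems for free group actions on noncommutative spaces}, Probab. Theory Related Fields \textbf{135} (2006), 520--546.

\bibitem{Burger} M.~Burger, \emph{Kazhdan constants for $\mathrm{SL}(3,\Z)$}, J. Reine Angew. Math. \textbf{413} (1991), 36--67.

\bibitem{CZ} R.~Chen and Y.~Zhao, \emph{A non-robust quantum correlation self-test}, arXiv:2609.25117.

\bibitem{Choda} M.~Choda, \emph{Group factors of the Haagerup type}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{59} (1983), 174--177.

\bibitem{CJ} A.~Connes and V.~Jones, \emph{Property T for von Neumann algebras}, Bull. London Math. Soc. \textbf{17} (1985), 57--62.

\bibitem{Dix} J.~Dixmier, \emph{Von Neumann algebras}, North-Holland, Amsterdam, 1981.

\bibitem{FK} B.~Fuglede and R.~V.~Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. (2) \textbf{55} (1952), 520--530.

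\bibitem{GYZ} M.~Gao, T.~Yu and L.~Zhi, \emph{Separating quantum models in the synchronous Tsirelson problem}, arXiv:2612.09484.

\bibitem{HM1} U.~Haagerup and M.~Musat, \emph{Factorization and dilation problems for completely positive maps on von Neumann algebras}, Comm. Math. Phys. \textbf{303} (2011), 555--594.

\bibitem{HM2} U.~Haagerup and M.~Musat, \emph{An asymptotic property of factorizable completely positive maps and the Connes embedding problem}, Comm. Math. Phys. \textbf{338} (2015), 721--752.

\bibitem{Jol} P.~Jolissaint, \emph{Haagerup approximation property for finite von Neumann algebras}, J. Operator Theory \textbf{48} (2002), 549--571.

\bibitem{LS} L.~J.~Landau and R.~F.~Streater, \emph{On Birkhoff's theorem for doubly stochastic completely positive maps of matrix algebras}, Linear Algebra Appl. \textbf{193} (1993), 107--127.

\bibitem{Mori} M.~Mori, \emph{On the shape of correlation matrices for unitaries}, arXiv:2308.03345.

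\bibitem{Musat} M.~Musat, \emph{The Connes--Kirchberg Problem and infinite-dimensional phenomena in quantum information theory}, arXiv:2512.00432.

\bibitem{MR} M.~Musat and M.~R\o rdam, \emph{Non-closure of quantum correlation matrices and factorizable channels that require infinite dimensional ancilla} (with an appendix by N.~Ozawa), Comm. Math. Phys. \textbf{375} (2020), 1761--1776.

\bibitem{NPS} R.~Nicoara, S.~Popa and R.~Sasyk, \emph{On {\rm II}$_1$ factors arising from $2$-cocycles of w-rigid groups}, J. Funct. Anal. \textbf{242} (2007), 230--246.

\bibitem{Ozawa} N.~Ozawa, \emph{There is no separable universal {\rm II}$_1$-factor}, Proc. Amer. Math. Soc. \textbf{132} (2004), 487--490.

\bibitem{Shalom} Y.~Shalom, \emph{Bounded generation and Kazhdan's property {\rm(T)}}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{90} (1999), 145--168.

\end{thebibliography}
}

\end{document}
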